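\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Finite Differences and Non-formal Co-symplectic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bazzoni, Fern\'andez
and Mu\~noz which determines the dimensions and first Betti numbers of
non-formal compact co-symplectic manifolds. The obstruction to formality comes
from taking finite differences of one closed form on the infinite cyclic cover
of a mapping torus. A single product construction then supplies all the
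examples, and they are aspherical.
\end{abstract}

\maketitle

{\small\noindent\textbf{MSC classification}: Primary 53D15, 55P62; Secondary 55S30.

\noindent\textbf{Key words}: co-symplectic manifold, formality, mapping torus,
Jordan block.}

\section{Introduction}\label{sec:intro}

A \emph{co-symplectic manifold}, in the terminology of Li \cite{Li}, is a
manifold of dimension $2n+1$ carrying a closed $2$-form $F$ and a closed
$1$-form $\eta$ for which $\eta\wedge F^n$ vanishes nowhere. Li showed that the
compact ones are the mapping tori of symplectomorphisms. Those which admit a
co-K\"ahler structure are formal, and this led Bazzoni, Fern\'andez and
Mu\~noz \cite{BFM} to a question of \emph{geography}:

\begin{quote}
Which odd numbers $m$ and which integers $b$ occur together as the dimension and
the first Betti number of a compact co-symplectic manifold that is not formal?
\end{quote}

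Their answer is that either $m=3$ and $b\geq2$, or $m\geq5$ and $b\geq1$. We
reprove this as Theorem \ref{thm:geography}.

The difficulty lies in showing that a mapping torus is not formal.
Fern\'andez, Gray and Morgan \cite{FGM} found that a non-trivial Jordan block of
the monodromy, for the eigenvalue $1$ and in degree one, is an obstruction; see
also Papadima and Suciu \cite{PS}. The case $b=1$ requires higher degrees. In
\cite[Theorem 13]{BFM}, blocks of size two are handled by constructing a triple
Massey product and testing it, and its indeterminacy, with Poincar\'e duality on
generalized eigenspaces. Blocks of any size are covered by the work of Kohno and
Pajitnov \cite{KP,Pa}, who compare several spectral sequences, and of Budur, Liu
and Wang \cite[\S1.3]{BLW}, who compute the completed Alexander module from a
de Rham complex with power series coefficients. For recent developments see
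\cite{LMW,Su}.

In section \ref{sec:tori} we obtain the obstruction, for every degree and every
block size, from one identity. If $\alpha_0,\alpha_1,\dots$ are forms on the
mapping torus with $d\alpha_0=0$ and $d\alpha_j=-dt\wedge\alpha_{j-1}$, then
$$
\alpha_k+t\,\alpha_{k-1}+\dots+\frac{t^k}{k!}\,\alpha_0
$$
is a closed form on the infinite cyclic cover, and its $k$-th finite difference
in $t$ is $\alpha_0$. Such sequences, and the way formality produces them
(section \ref{sec:formal}), are taken from \cite[\S3]{KP}. The polynomial is a
Taylor coefficient of the exponential change of gauge used in \cite[\S5]{KP}.
The simplification is to apply the monodromy directly to this polynomial. This
removes the spectral sequences, local systems and completions of the later
proofs, as well as the duality and indeterminacy arguments of the original one.

Section \ref{sec:cosymplectic} excludes $(m,b)=(3,1)$ by exhibiting the
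cohomology as a subalgebra of forms. Section \ref{sec:geography} realizes all
the pairs in the theorem, using a surface times a torus as the fibre. The
whole proof uses only standard facts on de Rham cohomology and surfaces, and the
existence and uniqueness of minimal models. Section \ref{sec:massey} is not
needed for it. There we recover the Massey product of \cite[Theorem 13]{BFM},
and show by an example that it has to be read with a smaller indeterminacy than
the one used in that paper.

\section{Formal minimal models}\label{sec:formal}

Manifolds are smooth, connected and without boundary, and coefficients are real.
A morphism of commutative differential graded algebras (CDGAs) is a
\emph{quasi-isomorphism} if it is bijective on cohomology. Every CDGA with
$H^0=\R$ receives a quasi-isomorphism from a minimal CDGA, unique up to
isomorphism, called its \emph{minimal model} \cite{DGMS}. A manifold $M$ is
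\emph{formal} if the minimal model $A$ of its de Rham algebra also admits a
quasi-isomorphism to $(H^*(M),0)$. In that case we have quasi-isomorphisms
\begin{equation}\label{eq:roof}
(\Omega^*(M),d)\xleftarrow{\ \rho\ }(A,d)\xrightarrow{\ \psi\ }(H^*(M),0).
\end{equation}

The following lemma is the argument of \cite{DGMS} for the vanishing of Massey
products, in the form given to it in \cite[\S3]{KP}.

\begin{lemma}\label{lem:chain}
In the situation \eqref{eq:roof}, let $x\in A^1$ and $y_0\in A^p$ be closed,
with $xy_0$ exact. Then there are $y_1,y_2,\ldots\in A^p$ such that
$dy_j=-xy_{j-1}$ for all $j\geq1$.
\end{lemma}

\begin{proof}
Every closed element $z$ of the ideal $I=\ker\psi$ has a primitive in $I$.
Indeed, $z=dw$ because $\psi$ is injective on cohomology. Because $\psi$ is
surjective on cohomology, we may subtract from $w$ a closed element with the
same image under $\psi$.

Now $xy_0$ is exact, so it lies in $I$, and we get $y_1\in I$. Once
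$y_j\in I$ has been found, $xy_j$ lies in $I$ and
$d(xy_j)=x^2y_{j-1}=0$, so we get $y_{j+1}\in I$.
\end{proof}

\section{Co-symplectic manifolds and mapping tori}\label{sec:cosymplectic}

The \emph{mapping torus} $N_\varphi$ of a diffeomorphism $\varphi$ of a compact
manifold $N$ is the quotient of $N\times\R$ by the group generated by
$$
h(q,t)=(\varphi(q),t+1).
$$
We identify the forms on $N_\varphi$ with the $h$-invariant forms on
$N\times\R$. For instance, $dt$ is a closed form on $N_\varphi$. If $\varphi$
preserves a symplectic form $\omega$, then $F=\omega$ and $\eta=dt$ make
$N_\varphi$ co-symplectic.

The restrictions in the geography problem are as follows. The second one is a
special case of a result of Fern\'andez and Mu\~noz \cite{FM}.

\begin{proposition}\label{prop:necessary}
A compact co-symplectic manifold $(M,F,\eta)$ has $b_1(M)\geq1$. If
$\dim M\leq3$ and $b_1(M)=1$, then $M$ is formal.
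\end{proposition}

\begin{proof}
The volume form $\eta\wedge F^n$ is not exact, so $[\eta]\neq0$.

Suppose that $\dim M=3$ and $b_1(M)=1$. Then also $[F]\neq0$, and $b_2(M)=1$ by
Poincar\'e duality. Thus $1,\eta,F,\eta\wedge F$ represent a basis of $H^*(M)$.
Their span $B$ is a subalgebra, since $\eta\wedge\eta=0$ and $F\wedge F=0$. The
inclusion $(B,0)\to(\Omega^*(M),d)$ is a quasi-isomorphism, so the minimal model
of $B\cong H^*(M)$ gives a diagram \eqref{eq:roof}. In dimension $1$, use the
span of $1$ and $\eta$.
\end{proof}

\section{Monodromy of formal mapping tori}\label{sec:tori}

Let $M=N_\varphi$, and consider the difference operator
$$
\Delta=h^*-\id
$$
on $\Omega^*(N\times\R)$. Its kernel is $\Omega^*(M)$. On
$H^*(N\times\R)=H^*(N)$ it induces $\varphi^*-\id$, which we also call $\Delta$.
For a closed form $\alpha$ on $M$, let $[\alpha]_N\in H^*(N)$ be its class on
$N\times\R$. We need two consequences of the classical Wang sequence, and include
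the proof.

\begin{lemma}\label{lem:wang}\leavevmode
\begin{enumerate}
\item $b_1(M)=1+\dim\ker\big(\Delta\colon H^1(N)\to H^1(N)\big)$.
\item If $a\in H^p(N)$ lies in $\ker\Delta\cap\im\Delta$, then $a=[\alpha]_N$
for some closed $p$-form $\alpha$ on $M$. For any such $\alpha$, the form
$dt\wedge\alpha$ is exact on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any form on $N\times\R$ can be written as $\gamma_++\gamma_-$, with $\gamma_+$
supported in $\{t\geq0\}$ and $\gamma_-$ in $\{t\leq1\}$. It is then the image
under $\Delta$ of the locally finite sum
$\sum_{k\geq1}(h^{-k})^*\gamma_+-\sum_{k\geq0}(h^k)^*\gamma_-$. So $\Delta$ is
surjective on forms, and we get a long exact sequence
$$
\cdots\to H^p(M)\to H^p(N)\xrightarrow{\ \Delta\ }H^p(N)
\xrightarrow{\ \delta\ }H^{p+1}(M)\to\cdots.
$$
Since $\Delta=0$ on $H^0(N)=\R$, this gives (1). In (2), the form $\alpha$
exists because $\Delta a=0$. From $\Delta(t\alpha)=\alpha$ we get
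$\delta a=[d(t\alpha)]=[dt\wedge\alpha]$, and $\delta a=0$ because
$a\in\im\Delta$.
\end{proof}

The statement of the next theorem is known \cite{KP,Pa,BLW}.

\begin{theorem}\label{thm:jordan}
If $N_\varphi$ is formal, then $\ker\Delta\cap\im\Delta=0$ in $H^p(N)$ for every
$p$. In other words, all Jordan blocks of $\varphi^*$ for the eigenvalue $1$
have size one.
\end{theorem}

\begin{proof}
Let $a\in\ker\Delta\cap\im\Delta$, and take $\alpha$ as in Lemma
\ref{lem:wang}. In \eqref{eq:roof}, choose closed elements $x\in A^1$ and
$y_0\in A^p$ such that $\rho(x)$ and $\rho(y_0)$ are cohomologous to $dt$ and
$\alpha$. As $dt\wedge\alpha$ is exact, so is $xy_0$, and Lemma \ref{lem:chain}
provides $y_1,y_2,\dots$

Put $\alpha_j=\rho(y_j)$. Write $\rho(x)=d\tau$, where $\tau$ is the sum of $t$
and a function on $M$. On $N\times\R$ we have
$$
h^*\tau=\tau+1,\qquad h^*\alpha_j=\alpha_j,\qquad d\alpha_0=0,\qquad
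d\alpha_j=-d\tau\wedge\alpha_{j-1}\quad(j\geq1).
$$
For each $k\geq1$, the form
\begin{equation}\label{eq:polynomial}
\gamma_k=\sum_{j=0}^{k}\frac{\tau^j}{j!}\,\alpha_{k-j}
\end{equation}
is closed, since the sum for $d\gamma_k$ telescopes. It is a polynomial in
$\tau$ with invariant coefficients, and $\Delta$ acts on such polynomials by
$P(\tau)\mapsto P(\tau+1)-P(\tau)$. Therefore $\Delta^k\gamma_k=\alpha_0$, and
$$
a=\Delta^k[\gamma_k]\qquad\text{for every }k\geq1.
$$
Since $H^p(N)$ has finite dimension, $\ker\Delta^{k+1}=\ker\Delta^k$ on it for
some $k\geq1$. For this $k$, the equality $\Delta^{k+1}[\gamma_k]=\Delta a=0$
gives $a=0$.
\end{proof}

\section{Geography of non-formal co-symplectic manifolds}\label{sec:geography}

\begin{theorem}[Bazzoni, Fern\'andez and Mu\~noz]\label{thm:geography}
Let $m$ be odd. A non-formal compact co-symplectic manifold of dimension $m$
with first Betti number $b$ exists if and only if $m=3$ and $b\geq2$, or
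$m\geq5$ and $b\geq1$.
\end{theorem}

\begin{proof}
The conditions are necessary by Proposition \ref{prop:necessary}. Conversely,
let $m=2n+1$ and $b$ satisfy them. We first choose a closed surface $\Sigma$
with an area-preserving diffeomorphism $\sigma$.

\begin{itemize}
\item For $b\geq2$, let $\Sigma$ have genus $b-1$, with standard curves
$\lambda_i,\mu_i$, $1\leq i\leq b-1$, giving a symplectic basis of
$H_1(\Sigma)$. Take disjoint annuli $\R/\Z\times[0,1]$ around the $\mu_i$, with
oriented coordinates $(u,s)$, and an area form on $\Sigma$ equal to
$du\wedge ds$ on each of them. Let $\sigma$ be the Dehn twist
$(u,s)\mapsto(u+f(s),s)$ on each annulus and the identity elsewhere. Here $f$ is
smooth, with $f=0$ near $0$ and $f=1$ near $1$. In homology $\sigma$ fixes
$\mu_i$ and sends $\lambda_i$ to $\lambda_i\pm\mu_i$. So $\sigma^*$ acts on
$H^1(\Sigma)$ by $b-1$ Jordan blocks of size two with eigenvalue $1$.

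\item For $b=1$, let $\Sigma=\R^2/\Z^2$ and $\sigma(x,y)=(-x-y,-y)$. The only
eigenvalue of $\sigma^*$ on $H^1(\Sigma)$ is $-1$.
\end{itemize}

Let $\T^{2n-2}$ be the standard symplectic torus (a point if $n=1$), and put
$$
N=\Sigma\times\T^{2n-2},\qquad \varphi=\sigma\times(-\id).
$$
Then $\varphi$ is a symplectomorphism, so $N_\varphi$ is a compact co-symplectic
manifold of dimension $m$. In both cases the fixed subspace of $\varphi^*$ in
$H^1(N)=H^1(\Sigma)\oplus H^1(\T^{2n-2})$ has dimension $b-1$. Hence
$b_1(N_\varphi)=b$ by Lemma \ref{lem:wang}.

If $b\geq2$, then $\varphi^*$ has a block of size two with eigenvalue $1$ in
$H^1(\Sigma)\subset H^1(N)$. If $b=1$, then $n\geq2$, and a coordinate $z$ of
$\T^{2n-2}$ gives such a block in $H^2(N)$:
$$
\Delta[dx\wedge dz]=[dy\wedge dz]\neq0,\qquad \Delta[dy\wedge dz]=0.
$$
By Theorem \ref{thm:jordan}, $N_\varphi$ is not formal.
\end{proof}

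\begin{remark}
For $(m,b)=(3,2)$ and $(5,1)$ these examples are, up to coordinates, the
Heisenberg manifold and the torus bundle of \cite[\S5]{BFM}. The others are
variants of the surface bundles found there. Twisting along every handle avoids
a distinction between even and odd $b$. Using $(\T^{2n-2},-\id)$ in place of
products of spheres makes all the examples aspherical, since their universal
cover is $\R^m$.
\end{remark}

\section{A mapping torus of dimension $5$ with a vanishing Massey product}
\label{sec:massey}

Let $M=N_\varphi$, and let $\alpha$ be a closed $p$-form on $M$ with
$dt\wedge\alpha=-d\alpha_1$. Up to sign, the Massey product
$\langle[dt],[dt],[\alpha]\rangle$ is represented by $[dt\wedge\alpha_1]$. Its
usual indeterminacy is
\begin{equation}\label{eq:indeterminacy}
[dt]\cdot H^p(M)+H^1(M)\cdot[\alpha].
\end{equation}
The restricted product of \cite{KP,Pa,LMW} keeps only the first summand. With
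that convention, the case $k=2$ of \eqref{eq:polynomial} proves the
non-vanishing assertion of \cite[Theorem 13]{BFM}.

\begin{proposition}\label{prop:massey}
Suppose that the largest Jordan block of $\varphi^*$ on $H^p(N)$ for the
eigenvalue $1$ has size two. If $[\alpha]_N$ is a non-zero element of
$\ker\Delta\cap\im\Delta$, then $\alpha_1$ exists and
$[dt\wedge\alpha_1]\notin[dt]\cdot H^p(M)$.
\end{proposition}

\begin{proof}
The form $\alpha_1$ exists by Lemma \ref{lem:wang}. If the conclusion failed, we
could change $\alpha_1$ by a closed form so that $dt\wedge\alpha_1=-d\alpha_2$
on $M$. Then $\gamma=\alpha_2+t\alpha_1+\frac12t^2\alpha$ would be closed, with
$\Delta^2[\gamma]=[\alpha]_N\neq0$ and $\Delta^3[\gamma]=0$. This requires a
block of size at least three.
\end{proof}

In \cite[Theorem 13]{BFM} the product is asserted to be non-zero modulo the
whole space \eqref{eq:indeterminacy}. This can fail, as we now show.

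Let $N$ be the Kodaira--Thurston manifold, that is, the quotient of $\R^4$ by
the maps
$$
(x,y,z,w)\mapsto(x+i,\ y+j,\ z+jx+k,\ w+l),\qquad i,j,k,l\in\Z.
$$
The form $\theta=dz-y\,dx$ descends to $N$, and $[dx],[dy],[dw]$ is a basis of
$H^1(N)$. The linear map
$$
\varphi(x,y,z,w)=(x,\ y,\ z+w+x,\ w+2x)
$$
normalizes the above group, and induces an orientation-preserving diffeomorphism
of $N$. On $H^1(N)$ we have $\Delta[dx]=\Delta[dy]=0$ and $\Delta[dw]=2[dx]$. So
the hypotheses of Proposition \ref{prop:massey}, and those of
\cite[Theorem 13]{BFM}, hold for $\alpha=2\,dx$. The forms
$$
\alpha_1=dw-2t\,dx,\qquad \beta=\theta-t\,dw+t^2dx
$$
are $h$-invariant, and they satisfy
$$
d\alpha_1=-dt\wedge\alpha,\qquad d\beta=dx\wedge dy-dt\wedge\alpha_1.
$$
Hence $[dt\wedge\alpha_1]=-\frac12[dy]\cdot[\alpha]$, which belongs to
\eqref{eq:indeterminacy}. Any other class on $M$ restricting to $[\alpha]_N$
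differs from $[\alpha]$ by a multiple of $[dt]$, and gives the same result.

\begin{remark}
The example does not affect the non-formality asserted in
\cite[Theorem 13]{BFM}, which follows from Theorem \ref{thm:jordan}.
\end{remark}

\end{document}
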